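\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ACU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\fsimu}{\preccurlyeq}

\title{On Factor Universality beyond Persistent States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  A cellular automaton simulates another one by factor if, after rescaling
  space and time, its whole phase space projects onto that of the other. Boyer
  and Theyssier built a one-dimensional automaton which simulates in this sense
  all automata with a persistent state, and they conjectured that no automaton
  simulates all products of shifts.

  We disprove this conjecture. In every dimension, we construct one automaton
  with two states which simulates all \emph{stackable} automata. This class
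  contains the persistent automata and the majority votes, and it is closed
  under products and shifts. In dimension one, we also determine which clones of
  Boolean local rules have a common simulator: exactly those which omit
  $x\oplus y\oplus z$.
\end{abstract}

\section{Introduction and definitions}

An intrinsically universal cellular automaton (CA) reproduces any other CA on
well-prepared configurations \cite{Ollinger}. Simulation by factor is more
demanding, because a single projection has to interpret every configuration of
the simulator. It is therefore not clear how many different behaviors one CA can
have among its factors.

Boyer and Theyssier \cite{BT} proved that the one-dimensional CA with a
persistent state are all simulated by one of them. They conjectured that there
is no universal CA and, as a sharper form of this, that no CA simulates all
products of shifts. The related results known to us are obstructions. Delorme,
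Mazoyer, Ollinger and Theyssier \cite{bulking2} rule out universality for
quotients when the simulated CA may not be rescaled. Guillon, Meunier and
Theyssier \cite{GMT} show that a universal CA would have a non-recursive limit
set. Gw\'o\'zd\'z \cite{Gwozdz} rules out universality without rescaling, even
for projections which ignore the shifts.

Our main result (theorem~\ref{theo:main}) goes the other way. In each dimension,
a single two-state CA simulates a class which contains all persistent CA and is
closed under products and shifts. The conjecture on products of shifts is thus
false. Some hypothesis on the simulated CA is necessary
(theorem~\ref{theo:linear}), and for clones of Boolean rules in dimension one
the two theorems meet: our CA simulates every clone that any CA can simulate
(corollary~\ref{coro:clones}).

The construction of \cite{BT} reads everything foreign to a simulation as the
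persistent state, so two simulations never need the same place. For products of
shifts, information has to travel at infinitely many speeds through whatever it
meets, and all simulations have to share the same cells. We obtain this from an
infinite hierarchy of self-simulations. That technique, including cells which
are not aligned in space or time, is due to G\'acs \cite{Gacs}; see also the
fixed-point tilings of \cite{DRS} and the deterministic CA of \cite{Torma}. We
also use the greedy selection from Krieger's marker lemma \cite{Krieger} and
polynomial superimposed codes in the manner of Kautz and Singleton \cite{KS}.
The point of our hierarchy is that, from any initial configuration, each level
works without error, everywhere, after a bounded number of its own steps.

\paragraph{\textbf{Basic definitions.}}
A \emph{configuration} is an element of $Q^{\ZZ^d}$, with $Q$ finite. The shift
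by $p\in\ZZ^d$ is given by $\sigma_p(c)(i)=c(i+p)$, and $|p|$ is the maximum
norm. A CA of radius $r$ is a map $F$ of the form
$F(c)(i)=f\bigl((c(i+v))_{|v|\le r}\bigr)$, where $f$ is its \emph{local rule}.
A state $0$ is \emph{quiescent} if $f(0,\dots,0)=0$, and \emph{persistent} if
$c(i)=0$ always implies $F(c)(i)=0$. A CA is persistent if it has a persistent
state. A \emph{product of shifts} is a CA
$\sigma_{p_1}\times\dots\times\sigma_{p_n}$, on a product of arbitrary
alphabets.

\paragraph{\textbf{Rescalings and factors.}}
As in \cite{BT}, $G$ \emph{simulates} $F$, written $F\fsimu G$, if there are a
continuous onto map $\phi$ between their configuration spaces, integers
$t_1,t_2>0$ and vectors $z_1,z_2$ of positive integers such that
\[\phi\circ G^{t_1}=F^{t_2}\circ\phi
  \qquad\text{and}\qquad
  \phi\circ\sigma_{p\times z_1}=\sigma_{p\times z_2}\circ\phi
  \quad(p\in\ZZ^d),\]
where $\times$ is the coordinate-wise product. Each cell of $\phi(c)$ then
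depends on a window of $c$ of bounded size. The relation $\fsimu$ is transitive.
Every CA is equivalent to its powers and to its \emph{groupings}, obtained by
viewing cubic blocks of cells as single cells.

\section{Bounded Classes}
\label{sec:bounded}

\begin{definition}
  A class of CA is \emph{bounded} if some CA simulates all its members. Such a
  CA is a \emph{common simulator} of the class.
\end{definition}

A universal object in the sense of \cite{BT} is a common simulator which belongs
to the class. Before constructing simulators, we show that even a very small
class of two-state CA can be unbounded.

\begin{theorem}
  \label{theo:linear}
  For $j\ge1$, let $F_j$ be the CA on $\{0,1\}^\ZZ$ given by
  \[F_j(c)(i)=c(i+j)\oplus c(i+j+1)\oplus c(i+j+2).\]
  A CA which simulates each of $F_1,\dots,F_{n^2}$ has at least $2^n$ states.
\end{theorem}

The proof, given in the appendix, considers all translates of a factor map at
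once. For linear rules they are forced to carry a lot of entropy; related
rigidity properties of bipermutive CA appear in \cite{ST}. Any simulator has to
accommodate these translates, which are copies of the simulated CA with
different phases in space and time. The class of the next section consists of CA
for which many copies can be superposed cheaply.

\section{A Larger Class with a Common Simulator}
\label{sec:main}

Let $F$ be a CA with a quiescent state $0$. A \emph{stack} is a finite family
$(c_j)$ of configurations. Its \emph{column} at cell $i$ is the multiset of the
non-zero states among the $c_j(i)$.

\begin{definition}
  A \emph{certificate} for $F$ is a finite set $\cS$ of finite multisets of
  non-zero states such that:
  \begin{itemize}
  \item $\cS$ contains all multisets of size at most $1$ and is closed under
    taking sub-multisets;
  \item if all columns of a stack $(c_j)$ are in $\cS$, then so are all columns
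    of $(F(c_j))$.
  \end{itemize}
  Its \emph{height} is the largest size of a member. A CA is \emph{stackable} if
  it has a certificate for some quiescent state.
\end{definition}

The multisets of size at most $1$ form a certificate exactly when configurations
with disjoint supports have images with disjoint supports. This holds for
persistent CA, for shifts, and for strict majority votes on any neighborhood,
such as Toom's rule.

A certificate for $F$ is also one for $F^t$ and for $\sigma_p\circ F$. Products
and groupings of stackable CA are stackable too. Their states are tuples, and we
take the multisets whose projection on each coordinate, zeros omitted, lies in
the corresponding certificate.

\begin{theorem}
  \label{theo:main}
  For every $d\ge1$, there is a CA $\ACU$ on $\{0,1\}^{\ZZ^d}$ which simulates
  every stackable CA of dimension $d$.
\end{theorem}

\begin{corollary}
  $\ACU$ simulates all products
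  $(\sigma_{p_1}\circ F_1)\times\dots\times(\sigma_{p_n}\circ F_n)$ in which
  the $F_j$ are persistent. In particular, it simulates all products of shifts.
\end{corollary}

Unlike the automaton of \cite{BT}, $\ACU$ lies outside the class it simulates.
The next proposition shows that this cannot be avoided. It also shows that the
automaton of \cite{BT}, being persistent, simulates no product of two distinct
shifts.

\begin{proposition}
  \label{prop:height}
  A CA with a certificate of height $m$ does not simulate a product of $m+1$
  distinct shifts of $\{0,1\}^{\ZZ^d}$.
\end{proposition}

Recall that a \emph{Boolean clone} is a set of Boolean functions which contains
the projections and is closed under composition.

\begin{corollary}
  \label{coro:clones}
  Let $\cK$ be a Boolean clone, and let $\mathcal C$ be the class of
  one-dimensional CA with a local rule in $\cK$. The following are equivalent:
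  \begin{enumerate}
  \item $\mathcal C$ is bounded;
  \item $\ACU$ simulates every finite product of members of $\mathcal C$;
  \item $\cK$ does not contain $x\oplus y\oplus z$.
  \end{enumerate}
\end{corollary}

We now construct $\ACU$. It has one level for each large integer $k$. Level $k$
is an irregular network of \emph{stations} in space-time, which carries two
sparse systems. The first one, the \emph{payload}, runs one stackable CA in all
phases at once. The second one consists of \emph{patches}, each of which does
the work of one station of level $k+1$. Lemmas~\ref{lem:payload} to
\ref{lem:binary} are proved in the appendix.

\subsubsection{Tokens and emulation.}
A \emph{token} has a position $z=(p,t)\in\ZZ^d\times\ZZ$, where $t$ is its time,
and a label from a finite set. A map between sets of tokens is \emph{local} if
it commutes with the translations of $\ZZ^{d+1}$ and the tokens of the image at
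$z$ depend only on the tokens in a fixed finite neighborhood of $z$. It
\emph{looks back at most $\delta$} if no point of that neighborhood is more than
$\delta$ steps earlier than $z$.

A \emph{rule} is a local self-map $\rho$ whose neighborhood lies strictly in the
past. A set $X$ is a \emph{run of $\rho$ from $t$} if $X$ and $\rho(X)$ agree at
all times $\ge t$. Nothing is assumed about earlier times. A two-state CA is a
rule with one label, the tokens being the $1$'s of the space-time diagram.

\begin{definition}
  A rule $\rho_1$ \emph{emulates} a rule $\rho_2$ \emph{with delay $\delta$} if
  there is a local map $D$, looking back at most $\delta$, such that:
  \begin{description}
  \item[(E1)] $D$ maps runs of $\rho_1$ from $0$ to runs of $\rho_2$ from
    $\delta$;
  \item[(E2)] every run of $\rho_2$ from $0$ agrees, at all times $\ge\delta$,
    with the image under $D$ of a run of $\rho_1$ from $\delta$.
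  \end{description}
\end{definition}

If $\rho_1$ emulates $\rho_2$ with delay $\delta_1$ and $\rho_2$ emulates
$\rho_3$ with delay $\delta_2$, then $\rho_1$ emulates $\rho_3$ with delay
$\delta_1+2\delta_2$. Indeed we can compose the two maps, and the additional
$\delta_2$ accounts for the look-back of the second one in (E2).

We fix the following constants, which depend only on $d$:
\[\mu=3\cdot5^d,\qquad R=\mu+4,\qquad
  \kappa\text{ a power of two}\ge8R,\qquad K=\mu(8\kappa)^{d+1}.\]
The parameters of level $k$ are $L=2^{k^2}$, $h=2^{k^3}$, $T=T_k=\kappa h$, and
\[B=[-L,L]^d\times[-h,h],\qquad W=[-2L,2L]^d\times[-2T,-T].\]
We write $nB$ for the box $B$ dilated by $n$. Throughout, $k$ is larger than a
bound depending only on $d$.

\begin{definition}
  A rule $\rho$ whose labels have at most $k^3$ bits is \emph{light} at level
  $k$ if, for every set of tokens $X$:
  \begin{description}
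  \item[(L1)] the tokens of $\rho(X)$ at $y$ depend only on those of $X$ in
    $y+W$;
  \item[(L2)] if $\rho(X)$ has a token at $y$, then $X$ has one at $y-(Lv,T)$
    for some $v\in\ZZ^d$ with $|v|\le1$;
  \item[(L3)] $\rho(X)$ has at most $k$ tokens in each translate of $2B$.
  \end{description}
\end{definition}

\subsubsection{The payload.}
Let $F$ have radius $1$, local rule $f$, and a certificate $\cS$ of height $m$.
We define a rule $\pi$ whose labels are the non-zero states of $F$.

The \emph{brick} of a token at $z$ is $z+[0,L)^d\times[0,T)$. The \emph{column}
of a set of tokens $X$ at a point $y$ is the multiset of labels of the tokens
whose bricks contain $y$. A token at $z$ is \emph{good} if it is the only token
at $z$ and the columns at all points of $z+[0,L)^d\times\{0\}$ are in $\cS$. Let
$\eta_X(z)$ be the label of the good token at $z$, or $0$ if there is none. Then
$\pi(X)$ has at $y$ one token, with label
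\[f\Bigl(\bigl(\eta_X(y+(Lv,-T))\bigr)_{|v|\le1}\Bigr),\]
if this state is non-zero, and no token otherwise.

\begin{lemma}
  \label{lem:payload}
  The rule $\pi$ satisfies (L1) and (L2). For every $X$, all tokens of $\pi(X)$
  are good, and at most $5^dm$ of them lie in any translate of $2B$.
\end{lemma}

Whether $\cS$ is a certificate for $f$ is decidable, since at most $3^dm$
members of a stack with columns in $\cS$ are non-zero on a given neighborhood.
Fix an algorithm which prints every such pair $(f,\cS)$ infinitely often,
writing multisets as lists. Let $\pi_k$ be the payload of level $k$ for the last
pair printed within $\log_2k$ steps (for the one-state CA if there is none). Its
height is at most $\log_2k$, and every pair is used at infinitely many levels.

\subsubsection{Stations.}
Call $N\subseteq\ZZ^{d+1}$ \emph{separated} if no two distinct points of $N$
differ by an element of $B$. Since $4\kappa B$ is covered by $(8\kappa)^{d+1}$
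translates of $[0,L]^d\times[0,h]$, we have:
\begin{equation}
  \label{eq:count}
  \text{$\mu$ separated sets have at most $K$ points in total in a translate of
    $4\kappa B$.}
\end{equation}
List the vectors $(Lv,T+hj)$, with $v\in\ZZ^d$, $|v|\le2$ and
$j\in\{-1,0,1\}$, as $u_1,\dots,u_\mu$, starting with $u_1=(0,T)$. For an
arbitrary $N$, let $N^\circ$ be the set of $z\in N$ with $N\cap(z+B)=\{z\}$, and
put
\[N_i=\bigl\{y\in N^\circ+u_i:\ (y+B)\cap(N_1\cup\dots\cup N_{i-1})
  =\emptyset\bigr\},\qquad \gamma(N)=\bigcup_{i=1}^{\mu}N_i.\]
The \emph{flags} of a point $z$ are the $\mu$ truth values of
``$z+u_i\in N_i$''.

\begin{lemma}
  \label{lem:greedy}
  The set $\gamma(N)$ is separated, and $N^\circ+u_i\subseteq\gamma(N)+B$ for
  all $i$. The flags of $z$ depend only on $N\cap(z+RB)$.
\end{lemma}

Let $\rho$ be light. A \emph{station} is a token whose label is a set of at most
$k$ tokens of $\rho$ with positions in $2B$. We code these labels by words of
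length $s=k^5$, reading an ill-formed word as the empty set. If $Y$ is a set of
stations and $N$ is its set of positions, we put
\[[Y]=\bigcup_{(z,\lambda)\in Y}(z+\lambda),\qquad
  \widehat\rho(Y)=\Bigl\{\bigl(z,\ (\rho([Y])-z)\cap2B\bigr):\
  z\in\gamma(N)\Bigr\}.\]
By (L3), $\widehat\rho(Y)$ is again a set of stations. By (L1), the label given
to $z$ depends only on the stations in
\begin{equation}
  \label{eq:past}
  z+[-6L,6L]^d\times[-2T-4h,\,-T+4h].
\end{equation}
With lemma~\ref{lem:greedy}, this shows that $\widehat\rho$ is a rule which
looks back at most $3T$.

\begin{lemma}
  \label{lem:stations}
  If $\rho$ is light, then $\widehat\rho$ emulates $\rho$ with delay $3T$.
\end{lemma}

\subsubsection{Patches.}
We define a rule $\alpha=\alpha_{e,k}$ of level $k$, depending on a word $e$
which will be a program. Primes denote the parameters of level $k+1$. Put
$\ell=L'/L=2^{2k+1}$ and $H=(R+2)\ell$. As $k$ is large,
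\begin{equation}
  \label{eq:scales}
  T\text{ divides }h'\qquad\text{and}\qquad(2H+2)T\le h'.
\end{equation}
A label of $\alpha$ consists of a \emph{content}, taken from a finite set
depending only on $d$, and an \emph{address} in
\[\Delta=\bigl\{(v,n)\in\ZZ^d\times\ZZ:\ 0\le n\le3T'/T,\
  |v|\le\min(n,H)\bigr\}.\]
A token at $y$ with address $(v,n)$ has \emph{age} $nT$ and \emph{origin}
$y-(Lv,nT)$. The tokens with a given origin form its \emph{patch}. A token of
age $0$ is a \emph{seed}. The \emph{predecessors} of $(v,n)$ are the addresses
$(w,n-1)\in\Delta$ with $|v-w|\le1$.

We say that $y$ is \emph{crowded} if $X$ has more than $2\cdot5^dK$ tokens in
$y+W$. In that case $\alpha(X)$ has no token at $y$. Otherwise its tokens at $y$
are the following.
\begin{description}
\item[(P1)] Let $(v,n)\in\Delta$ with $n\ge1$, and let $z=y-(Lv,nT)$. There is
  one token with address $(v,n)$ provided that the patch of $z$ in $X$ has
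  exactly one token at each predecessor of $(v,n)$, and that there is no
  \emph{conflict}. A conflict is a token of $X$ in $y+W$ with origin in
  $(z+B')\setminus\{z\}$.
\item[(P2)] There is one seed provided that, for some $i$, $X$ has a token at
  $y-(0,T)$ with origin $y-u'_i$ whose $i$-th displayed flag is true.
\end{description}

It remains to define the contents. A content is a cell of a fixed one-tape
Turing machine $\TM$: a symbol, and a state if the head is there. Each symbol
includes a \emph{display}, made of one bit and $\mu$ flags. The tape of a patch
is its \emph{axis}, formed by the addresses with $v=(j,0,\dots,0)$. Let
\[\Gamma=[-RL',RL']^d\times[-2T'-Rh',\,Rh'],\]
and call a point of $z+\Gamma$ \emph{old} if it is at least $T'-4h'$ steps
earlier than $z$. By lemma~\ref{lem:greedy} and \eqref{eq:past}, the flags and
the label of a station $z$ of level $k+1$ are determined by the positions of the
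stations in $z+\Gamma$ and the labels of the old ones. The patch of $z=(p,t)$
computes them in three stages.

\paragraph{\textbf{Waiting.}}
At ages less than $T'/4$, contents are blank and displays are zero.

\paragraph{\textbf{Reading.}}
At age $T'/4$, the two ends of the axis are marked and the head is put on cell
$0$. The cells $0\le j\le\ell$ of the axis receive the input, and everything
else is blank. Cell $j$, whose position is $y$, lists in lexicographic order the
points $z_1,\dots,z_r$ of $z+\Gamma$ which are origins of tokens of $X$ in
$y+W$. It stores:
\begin{itemize}
\item bit $j$ of a self-delimiting code for $(e,k,z_1-z,\dots,z_r-z)$;
\item on track $a$, for each old $z_a=(p_a,t_a)$, the display bit of the latest
  token in $y+W$ with origin $z_a$ and
  $v=(j,0,\dots,0)+\lfloor(p-p_a)/L\rfloor$.
\end{itemize}
There are $K$ tracks, and the floor is taken coordinate-wise.

\paragraph{\textbf{Computing.}}
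At each later age, the axis performs one step of $\TM$, each cell using its
predecessors on the axis. A token off the axis copies the display of the
predecessor obtained by moving each non-zero coordinate of $v$, except the
first, one unit towards $0$.

The machine $\TM$ acts as follows. For each old $z_a$, it reads the first $s'$
bits of track $a$ and undoes the cyclic rotation by the first coordinate of
$\lfloor(p-p_a)/L\rfloor$. It takes the result as the label of $z_a$, and gives
the empty label to the points which are not old. This yields a finite set $Y$ of
stations, at the positions $z_a-z$. It then runs the program $e$ on $(e,k+1,Y)$,
expecting a word $\lambda$ of length $s'$ and $\mu$ flags. Finally it writes the
flags and bit $j\bmod s'$ of $\lambda$ in the display of every cell $j$, and
stops.

\medskip
When these instructions are ambiguous or impossible at some token (for instance
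if $r>K$, or if two heads meet), its content is blank.

Let $\rho_{e,k}$ be the rule which applies $\alpha_{e,k}$ and $\pi_k$
independently, on disjoint sets of labels. It emulates both with delay $0$.
Evaluating it involves single transitions of $\TM$, and never requires running
$e$.

\begin{lemma}
  \label{lem:program}
  For large $k$ and every $e$, the rule $\rho_{e,k}$ is light. There is a
  polynomial-time algorithm which, given $e$, such a $k$ in unary, and a finite
  set $Y$ of stations of level $k$, returns the label $\rho_{e,k}([Y])\cap2B$
  and the flags of the point $0$.
\end{lemma}

From now on, $e$ is a program for this algorithm, and we omit it from the
notation.

\begin{lemma}
  \label{lem:patches}
  For large $k$, $\alpha_k$ emulates $\widehat\rho_{k+1}$ with delay
  $12T_{k+1}$.
\end{lemma}

\subsubsection{The two-state automaton.}
Stations are sparse enough to be written with a single bit per cell.

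\begin{lemma}
  \label{lem:binary}
  For large $k$, some CA on $\{0,1\}^{\ZZ^d}$ emulates $\widehat\rho_k$ with
  delay $4T_k$.
\end{lemma}

Fix $k_0$ such that all the above holds for $k\ge k_0$, and let $\ACU$ be the CA
given by lemma~\ref{lem:binary} for $k_0$. For every $k\ge k_0$, each rule in
the sequence
\[\ACU,\ \widehat\rho_{k_0},\ \rho_{k_0},\ \alpha_{k_0},\
  \widehat\rho_{k_0+1},\ \dots,\ \widehat\rho_k,\ \rho_k,\ \pi_k\]
emulates the next. So $\ACU$ emulates $\pi_k$ with delay
$30\sum_{j\le k}T_j\le60T_k$.

\subsubsection{Interpretation.}
Measured in steps of the payload, this delay does not depend on the simulated
CA. We therefore get a map which is onto up to a fixed number of steps.

\begin{lemma}
  \label{lem:psi}
  Let $F$ be stackable of radius $1$, with alphabet $Q$. There are $L,T>0$ and a
  continuous map $\psi:\{0,1\}^{\ZZ^d}\to Q^{\ZZ^d}$ such that
  $\psi\circ\ACU^T=F\circ\psi$, $\psi\circ\sigma_{Li}=\sigma_i\circ\psi$ for all
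  $i\in\ZZ^d$, and the image of $\psi$ contains that of $F^{123}$.
\end{lemma}

\begin{proof}
  Choose a level $k\ge k_0$ whose payload comes from $F$, and let $D$ realize
  the emulation of $\pi_k$ by $\ACU$ with delay $60T$. For a configuration $x$,
  let $Z_x$ be the diagram equal to $\ACU^t(x)$ at each time $t\ge0$ and empty
  before. It is a run from $1$, so $X=D(Z_x)$ is a run of $\pi_k$ from $60T+1$.
  Goodness looks back less than $T$, so all tokens of $X$ at times $\ge62T$ are
  good by lemma~\ref{lem:payload}. Put
  \[\psi(x)(i)=\eta_X(Li,62T).\]
  This map is continuous and intertwines the shifts as required. The right-hand
  side depends only on non-negative times of $Z_x$, hence
  \[\psi(\ACU^T(x))(i)=\eta_X(Li,63T)=F(\psi(x))(i).\]

  Given $c\in Q^{\ZZ^d}$, put a token with label $F^n(c)(i)$ at $(Li,(n-61)T)$
  whenever $n\ge0$ and this state is non-zero. The bricks are disjoint, so all
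  these tokens are good, and they form a run $X'$ of $\pi_k$ from $-60T$. By
  (E2), there is a run $Z$ of $\ACU$ from $0$ with $D(Z)=X'$ at times $\ge0$.
  Let $x$ be its configuration at time $0$. Then $Z_x=Z$ at times $\ge0$, so
  $D(Z_x)=X'$ at times $\ge60T$, and $\psi(x)=F^{123}(c)$.\qed
\end{proof}

\subsubsection{Proof of theorem~\ref{theo:main}.}
Let $F$ be stackable. After grouping, we may assume that it has radius $1$.
Consider the CA
\[\widetilde F(c_0,\dots,c_{123})=(c_1,\dots,c_{123},F(c_0)).\]
It has radius $1$, and the certificate described above for the product of $124$
copies of $F$ is a certificate for it. Let $\psi$ be given by
lemma~\ref{lem:psi} for $\widetilde F$, and let $\phi$ be the first component of
$\psi$. The first component of $\widetilde F^{123}(c_0,\dots,c_{123})$ is
$c_{123}$, so $\phi$ is onto. Since $\widetilde F^{124}=F\times\dots\times F$,
we have $\phi\circ\ACU^{124T}=F\circ\phi$. Finally
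$\phi\circ\sigma_{Li}=\sigma_i\circ\phi$, and so $F\fsimu\ACU$.\qed

\section{Perspectives}

By proposition~\ref{prop:height}, the stackable CA form a bounded class with no
universal member. We do not know whether some larger class, still closed under
products and shifts, has one.

Products of shifts are reversible, whereas $\ACU$ relies on erasing badly formed
patterns. The conjecture of \cite{BT} on products of shifts might therefore
remain true for reversible or surjective simulators.

It would also be interesting to extend corollary~\ref{coro:clones} to larger
alphabets and higher dimensions, starting with monotone Boolean rules in the
plane. Lastly, our results do not settle the question, raised in \cite{BT}, of
the CA having an equicontinuous point.

\newpage
\appendix

\section{Proofs from section~\ref{sec:bounded}}

\begin{proof}[Theorem~\ref{theo:linear}]
  Write $\sigma=\sigma_1$, and let $G$, with alphabet $A$, simulate
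  $F_1,\dots,F_{n^2}$. Passing to multiples of the scales and replacing $G$ by a
  power, we may assume that $G$ fixes a uniform configuration $\bar a$ and that
  \[\phi_j\circ\sigma^L=\sigma^{l_j}\circ\phi_j,\qquad
    \phi_j\circ G=F_j^{t_j}\circ\phi_j,\qquad l_j\text{ divides }t_j.\]
  The configuration $\phi_j(\bar a)$ is fixed by $\sigma^{l_j}$ and $F_j^{t_j}$.
  Adding it to $\phi_j$, we may assume that $\phi_j(\bar a)=0$. Call $x$
  \emph{finite} if it differs from $\bar a$ in finitely many cells.

  Define $\Phi_j(x)(i)=\phi_j(\sigma^i(x))|_{[0,l_j)}$. This map is continuous
  and commutes with $\sigma$. Let $Y_j$ be its image and let $Y$ be the image of
  $(\Phi_j)_j$. The subshift $Y$ has entropy at most $\log|A|$.

  Over the field with two elements, write
  $F_j^{t_j}=\sum_{e\in E_j}\sigma^{el_j/L}$, with $E_j$ a finite set of
  rationals. Its extreme elements are $e_j^-=jt_jL/l_j$ and
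  $e_j^+=(j+2)t_jL/l_j$, and both lie in $L\ZZ$. We claim that, for every finite
  $E\subset L\ZZ$ and all configurations $(x_e)_{e\in E}$,
  \begin{equation}
    \label{eq:sum}
    \Bigl(\sum_{e\in E\cap E_j}\Phi_j(x_e)\Bigr)_j\in Y.
  \end{equation}
  As $Y$ is closed, we may assume that the $x_e$ are finite. For large $r$, let
  $x^r$ consist of a copy of each $x_e$, moved to position $2^re$, on the
  background $\bar a$. For fixed $i$ and large $r$, locality gives
  \[\phi_j(\sigma^i(x^r))
    =\sum_{e\in E}\sigma^{-2^rel_j/L}\bigl(\phi_j(\sigma^i(x_e))\bigr),\]
  and each term has finite support. In characteristic two,
  $F_j^{2^rt_j}=\sum_{e'\in E_j}\sigma^{2^re'l_j/L}$. When we apply this map and
  let $r\to\infty$, the terms with $e\ne e'$ leave every finite window. So
  $\Phi_j(G^{2^r}(x^r))$ converges to the $j$-th sum in \eqref{eq:sum}, which
  proves the claim.

  Taking $E=\{e_j^-,e_j^+\}$ shows that $Y_j$ is a group. Since $\phi_j$ is onto
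  and finite configurations are dense, $Y_j$ contains a non-zero configuration
  of finite support. The sums of its translates give at least $2^N$ words of
  each length $N$, so $Y_j$ has entropy at least $\log2$.

  The ratios $e_j^+/e_j^-=(j+2)/j$ are distinct, so the $n^2$ pairs
  $(e_j^-,e_j^+)$ are distinct. Hence there is a set $J$ of $n$ indices on which
  the $e_j^+$ are distinct, or the $e_j^-$ are. We treat the first case, the
  second being symmetric. Take $E=\{e_j^+:j\in J\}$. For $j\in J$, the $j$-th
  sum in \eqref{eq:sum} is $\Phi_j(x_{e_j^+})$ plus an element of $Y_j$ which
  depends only on the $x_e$ with $e<e_j^+$. Choosing the $x_e$ by increasing
  $e$, we see that $Y$ projects onto $\prod_{j\in J}Y_j$. Therefore
  $\log|A|\ge n\log2$.\qed
\end{proof}

\section{Proofs from section~\ref{sec:main}}

\begin{proof}[Lemma~\ref{lem:payload}]
  Goodness at $z$ depends only on the tokens in $z+(-L,L)^d\times(-T,0]$, which
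  gives (L1). Property (L2) holds because $0$ is quiescent.

  All columns of the set of good tokens of $X$ are in $\cS$. Indeed, consider
  the good tokens whose bricks contain a point $(p,t)$, and let $t'$ be the time
  of a latest one. All these bricks contain $(p,t')$, and the column of $X$ at
  $(p,t')$ is in $\cS$ because that latest token is good.

  Now fix $y$. For $b\in[0,L)^d\times[0,T)$, let $c_b(i)=\eta_X(y-b+(Li,-T))$.
  The column of the stack $(c_b)$ at $i$ is the column of the good tokens at
  $y+(Li,-T)$, so it is in $\cS$. Hence the column of $(F(c_b))$ at $0$ is in
  $\cS$, and this is the column of $\pi(X)$ at $y$. As $\pi(X)$ has at most one
  token per position, all its tokens are good. The same fact shows that each
  translate of a brick contains at most $m$ of them, and $5^d$ bricks cover
  $2B$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:greedy}]
  Each $N_i$ lies in a translate of the separated set $N^\circ$, and avoids
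  $N_j+B$ for $j<i$. So $\gamma(N)$ is separated. A point of $N^\circ+u_i$ is
  either in $N_i$ or in $N_j+B$ for some $j<i$. By induction on $i$, whether
  $y\in N_i$ depends only on the points of $N^\circ$ in the sets $y-u_j+(i-1)B$.
  For $y=z+u_i$, these sets lie in $z+(\mu+3)B$, because $u_i-u_j\in4B$. Passing
  from $N^\circ$ to $N$ adds one more $B$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:stations}]
  We take $D(Y)=[Y]$. Let $Y$ be a run from $0$, with set of positions $N$, and
  let $X=[Y]$. A token of $X$ at a time $\ge2h$ is carried by a station at a
  time $\ge0$, so it belongs to $\rho(X)$.

  Conversely, consider a token of $\rho(X)$ at a point $y$ of time $\ge2T$. By
  (L2), there are $z\in N$ and $|v|\le1$ with $y-(Lv,T)\in z+2B$. All points of
  $z+B$ have non-negative time, and there $N$ agrees with the separated set
  $\gamma(N)$. So $z\in N^\circ$. Moreover
  \[y-z\in[-3L,3L]^d\times[T-2h,T+2h]\subseteq\bigcup_i(u_i+B).\]
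  By lemma~\ref{lem:greedy}, $y\in\tilde z+2B$ for some $\tilde z\in\gamma(N)$.
  This point has positive time, so $Y$ has a station there, and it carries our
  token. This proves (E1).

  For (E2), let $X$ be a run of $\rho$ from $0$. The lattice
  $N=(2L\ZZ)^d\times2h\ZZ$ is separated, and satisfies $N+u_1=N$ and
  $N+B=\ZZ^{d+1}$. Hence $\gamma(N)=N$. Let $Y$ have at each $z\in N$ the
  station with label $(\rho(X)-z)\cap2B$. Then $[Y]=\rho(X)$, which agrees with
  $X$ at times $\ge0$. So $\rho([Y])=\rho(X)$ at times $\ge2T$, and $Y$ is a run
  from $3T$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:program}]
  The labels of $\alpha$ have $O(k^2)$ bits, and (L1) and (L2) follow from (P1)
  and (P2). For (L3), cover a translate of $2B$ by $4^d$ translates of
  $[0,L]^d\times[0,4h]$. In one of these boxes, let $y$ be a latest position
  holding a token of $\alpha(X)$. Every token of $\alpha(X)$ in the box comes,
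  through (P1) or (P2), from a token of $X$ in $y+W$. There are at most
  $2\cdot5^dK$ of those, since $y$ is not crowded, and each gives rise to at
  most $3^d+1$ tokens. With lemma~\ref{lem:payload}, $\rho_{e,k}(X)$ has
  $O(\log k)$ tokens in any translate of $2B$. So $\rho_{e,k}$ is light for
  large $k$.

  The algorithm lists $[Y]$. By (L2), it has to evaluate the rule at no more
  than $3^d$ positions for each token of this list. For $\alpha$, the only
  addresses to consider are $(0,0)$ and the successors of listed addresses. Each
  test and each content needs only arithmetic on the listed coordinates, and at
  most one transition of $\TM$. For $\pi_k$, the pair $(f,\cS)$ is found in
  $\log_2k$ steps. Since $\cS$ is closed under sub-multisets, goodness need only
  be tested at points each of whose coordinates is a coordinate of a listed
  token, and there are polynomially many of them. Finally, the finite sets $N_i$
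  are computed from their definition.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:patches}]
  Call a point $z$ \emph{complete} if its patch has exactly one token at each
  address of $\Delta$. Let $D(X)$ have a station at each complete $z$, labeled
  by the word displayed on the cells $0,\dots,s'-1$ of its axis at age $T'/2$.
  This map is local and does not look back.

  We first check that $\TM$ has enough room. Suppose that its input lists at
  most $K$ points of $\Gamma$, with arbitrary bits on the tracks. By
  lemma~\ref{lem:program}, the input and the execution of $e$ take space and
  time polynomial in $k$, so they fit in $\ell$ cells. Writing the displays and
  copying them off the axis take $H^{O(1)}=2^{O(k)}$ steps, whereas
  $T'/(4T)\ge2^{3k^2}$ steps are available before age $T'/2$. So a complete
  patch which follows the rule from such an input displays, at every address
  $(v,n)$ of age $\ge T'/2$, the computed flags and bit $v_1\bmod s'$ of the
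  computed label.

  To prove (E1), let $X$ be a run of $\alpha$ from $0$, and let $N$ be its set
  of complete points. The word ``separated'' and the map $\gamma$ refer to level
  $k+1$. Say that an origin \emph{reaches} $a$ if its patch has a token of age
  at least $a$. A patch whose origin has time $\ge0$ is entirely produced by the
  rule. It thus has at most one token per address, and has a seed if it is not
  empty. Following predecessors to the center and out again, we also get:
  \begin{equation}
    \label{eq:full}
    \text{if its origin reaches $a$, all addresses of age $\le a-2HT$ are
      occupied.}
  \end{equation}

  \emph{Step 1: the origins of time $\ge0$ which reach $4h'$ form a separated
    set $M$.} Suppose that $z\ne\tilde z$ are in $M$ and $\tilde z-z\in B'$. By
  \eqref{eq:full} and \eqref{eq:scales}, both patches occupy all addresses of
  age $\le3h'$. In particular the patch of $z$ has a token at $y=z+(0,2h')$. The
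  window $y+W$ contains a point $\tilde z+(Lv,nT)$ with $|v|\le\ell$ and
  $h'-2T\le nT\le3h'$. By \eqref{eq:scales}, $(v,n)\in\Delta$, so the patch of
  $\tilde z$ has a token there. This is a conflict, contrary to (P1).

  \emph{Step 2: no point $y$ of time $\ge6T'$ is crowded.} A token in $y+W$ has
  an origin $z\in y+4\kappa B'$ of time $\ge2T'$. The seed of $z$ was produced
  through (P2), by a token of age at least $T'-h'-T\ge4h'$ whose origin $z-u'_i$
  has time $\ge0$. So $z\in\bigcup_i(M+u'_i)$. By \eqref{eq:count} there are at
  most $K$ such origins, and each has at most $2\cdot5^d$ tokens in $y+W$.

  \emph{Step 3: an origin $z$ of time $t\ge6T'$ which reaches $6h'$ is
    complete.} By \eqref{eq:full} and \eqref{eq:scales}, its addresses of age
  $\le5h'+2T$ are occupied. By step 1, no other origin in $z+B'$ reaches $4h'$,
  so none of them has a token at a time $\ge t+5h'$. The later addresses of $z$
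  are therefore free of conflicts, and by step 2 they are not crowded. They are
  all occupied, by induction on the age.

  \emph{Step 4: reading is correct.} Let $z\in N$ have time $\ge9T'$, and let
  $y$ be the position of one of its input cells at age $T'/4$. For any
  $\tilde z\in z+\Gamma$, the points of $y+W$ are later than $\tilde z$ by
  between
  \[T'/4-2T-Rh'\ge6h'\qquad\text{and}\qquad T'/4+2T'+Rh'\le3T'\]
  steps. If $\tilde z$ has a token in $y+W$, it is thus complete by step 3.
  Conversely, if $\tilde z$ is complete, then the token named in the reading
  stage exists, because its address satisfies $|v|\le(R+1)\ell\le H$. So all
  input cells obtain the same list, namely $N\cap(z+\Gamma)$, and it has at most
  $K$ elements by step 1 and \eqref{eq:count}. Consequently, from age $T'/2$ on,
  the patch of $z$ displays everywhere the flags of $z$ with respect to $N$ and
  its label in $D(X)$.

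  Suppose further that $z$ has time $\ge12T'$. The old points of
  $N\cap(z+\Gamma)$ have time $\ge9T'$, and they are read at an age of at least
  $T'-4h'+T'/4-2T\ge T'/2$. So $\TM$ recovers their labels in $D(X)$. The label
  of $z$ is then $(\rho_{k+1}([D(X)])-z)\cap2B'$.

  \emph{Step 5: $N=\gamma(N)$ at times $\ge12T'$.} A token which produces a seed
  at a time $\ge11T'$ has age $\ge T'/2$ and an origin of time $\ge9T'$. By
  steps 2, 3 and 4, the seeds at times $\ge11T'$ therefore lie exactly on
  $\gamma(N)$. This set is separated, so the patch of a seed of time $\ge12T'$
  meets no conflict. By step 2 it is complete. Steps 4 and 5 show that $D(X)$ is
  a run of $\widehat\rho_{k+1}$ from $12T'$.

  To prove (E2), let $Y$ be a run of $\widehat\rho_{k+1}$ from $0$. Its stations
  at times $\ge0$ have distinct and separated positions. For each station $z$ of
  time $\ge3T'$, form the complete patch whose input describes the stations of
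  $Y$ in $z+\Gamma$, as in the reading stage, and whose other contents follow
  the rule. Since $Y$ is a run, this patch displays the label and the flags of
  $z$ from age $T'/2$ on. Let $X$ be the union of these patches, so that
  $D(X)=Y$ at times $\ge3T'$. The origins are separated, so there is no conflict
  and no crowded point. At times $\ge9T'$, every token has an origin $z$ of time
  $\ge6T'$, and all stations in $z+\Gamma$ have their patches in $X$. As in step
  4, reading then gives exactly the chosen inputs, and (P2) gives exactly the
  seeds of $X$. So $X$ is a run from $9T'$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:binary}]
  The configuration at time $t$ will store stations with times in $(t-3T,t]$.
  Such a station is described by its place $p\in\ZZ^d$ and a word $w$ of
  $b=2k^5$ bits, giving its label and its time relative to $t$. Choose a prime
  $q$ with $K(b+2)<q\le2K(b+2)$. For large $k$ we have $2q^2<L$. Let
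  $g_w(i)=i^{b+2}+\sum_{j=1}^bw_ji^j\bmod q$, with values in $[0,q)$, and give
  the station the \emph{codeword}
  \[C(p,w)=p+\bigl\{(2qi+g_w(i),0,\dots,0):\ 0\le i<q\bigr\}.\]

  The codewords of two distinct pairs share at most $b+1$ cells. Indeed, a
  common cell of $C(p,w)$ and $C(p',w')$ requires $p-p'=(u,0,\dots,0)$ and
  \[u+2qi+g_w(i)=2q(i+a)+g_{w'}(i+a)\]
  with $|a|<q$. Then $|2qa-u|<q$, so $a$ is determined by $u$. Modulo $q$, the
  index $i$ is a root of $u+g_w(x)-g_{w'}(x+a)$. This polynomial has degree at
  most $b+1$, and its coefficient of $x^{b+1}$ is $-(b+2)a$. If it is the zero
  polynomial, then $a=0$, hence $w=w'$, and the displayed equation gives $u=0$.

  Encode a set of stations by putting $1$ on the union of their codewords.
  Decode a configuration by listing all stations whose codeword carries only
  $1$'s. If the positions in the encoded set are distinct and separated, then by
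  \eqref{eq:count} any codeword meets at most $K$ of theirs. Since $q>K(b+1)$,
  decoding returns exactly that set.

  To go from time $t-1$ to time $t$, the CA does the following.
  \begin{enumerate}
  \item It decodes the configuration.
  \item It adds the stations which $\widehat\rho_k$ produces from the decoded
    ones at time $t$, and drops those of time $t-3T$.
  \item It deletes, simultaneously, each station $z$ for which $z+B$ contains
    another station of the same or an earlier time.
  \item It encodes the result.
  \end{enumerate}
  These operations are local and commute with the shifts. The map $D$ returns at
  each time $t$ the stations of time $t$ decoded from the configuration at time
  $t$.

  Consider a run from $0$, with image $Y$. By the third operation, every
  configuration at a time $\ge0$ encodes a set with distinct and separated
  positions. So from time $1$ on, this operation can delete only new stations.
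  For $t\ge3T$, the configuration at time $t-1$ thus stores exactly the stations
  of $Y$ with times in $[t-3T,t-1]$, and the stations added at time $t$ are
  those of $\widehat\rho_k(Y)$. Hence $Y\subseteq\widehat\rho_k(Y)$ at times
  $\ge3T$. The positions of $\widehat\rho_k(Y)$ are distinct and separated, so
  the third operation deletes nothing from time $4T$ on. This proves (E1).

  For (E2), given a run $Y$ of $\widehat\rho_k$ from $0$, let the configuration
  at each time $t\ge3T$ encode the stations of $Y$ with times in $(t-3T,t]$.
  This is a run of the CA from $3T+1$, and its image agrees with $Y$ at times
  $\ge3T$.\qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:height}]
  Suppose that $G$ has a certificate of height $m$ and simulates such a product,
  by a map with components $\phi_0,\dots,\phi_m$. Passing to a multiple of the
  time scale, we get $t>0$ and distinct vectors $b_j$ with
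  $\phi_j\circ G^t=\phi_j\circ\sigma_{-b_j}$. Hence
  $\phi_j\circ\sigma_{nb_j}\circ G^{nt}=\phi_j$ for all $n$. Let $\bar0$ be the
  zero configuration. As $\phi_j$ is continuous and onto, there is a
  configuration $c_j$ of finite support with
  $\phi_j(c_j)(0)\ne\phi_j(\bar0)(0)$. So $G^{nt}(c_j)$ is non-zero at some cell
  $p_j$ whose distance to $nb_j$ is bounded independently of $n$. For large $n$,
  the configurations $\sigma_{p_j}(c_j)$ have disjoint supports, so all columns
  of their stack are in the certificate. After $nt$ steps, the column at $0$ has
  $m+1$ elements, a contradiction.\qed
\end{proof}

\begin{proof}[Corollary~\ref{coro:clones}]
  Clearly (2) implies (1), and (1) implies (3) by theorem~\ref{theo:linear}.
  Assume (3). By Post's classification \cite{Post}, a Boolean clone which omits
  $x\oplus y\oplus z$ is contained in one of the following:
  \begin{itemize}
  \item the functions depending on at most one variable;
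  \item for $\varepsilon=0$ or $\varepsilon=1$, the functions such that any two
    inputs with value $\varepsilon$, distinct or not, have a common coordinate
    equal to $\varepsilon$;
  \item the monotone functions.
  \end{itemize}
  We show that, for $F\in\mathcal C$ and all large even $n$, the grouping of
  $F^n$ in blocks of length $n$ is stackable. Choosing the same $n$ for all
  members of a product, (2) then follows from theorem~\ref{theo:main}.

  In the first case, $F^2$ is a shift or is constant. In the second case,
  $1-\varepsilon$ is quiescent, and $F$ preserves disjointness of the supports
  relative to that state.

  Finally, let $F$ be monotone and not constant, and identify configurations
  with subsets of $\ZZ$. By monotonicity, $F([0,\infty))=[a,\infty)$ and
  $F((-\infty,0))=(-\infty,b)$ for some integers $a$ and $b$. For large $n$, $F$
  therefore maps $[0,n)$ to $[a,n+b)$, and the complement of $[0,n)$ to the
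  complement of $[b,n+a)$. If $b\ge a$, then in any configuration a block $1^n$
  reappears after one step, moved by $a$. If $b<a$, a block $0^n$ reappears
  moved by $b$. Either way, the grouping of $F^n$ is a persistent CA composed
  with a shift.\qed
\end{proof}

\end{document}
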